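\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cs}{\mathrm{cs}}
\newcommand{\w}{\omega}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}

\title[A short proof of the Banakh--Repov\v s theorem]{A short proof of the
Banakh--Repov\v s theorem on sequential rectifiable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short elementary proof of the theorem of Banakh and Repov\v s that a
sequential rectifiable space of countable $\cs^*$-character is metrizable or
splits into a topological sum of clopen pieces of a clopen rectifiable
submetrizable $k_\w$-subspace. The proof rests on a Cauchy property of
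convergent sequences and needs neither sequence trees nor transfinite
induction. We also show that in the non-metrizable case the space is the
product of a submetrizable $k_\w$-space and a discrete space, which answers a
question of the same authors.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

In this paper we give a simpler proof of the structure theorem of Banakh and
Repov\v s \cite{BR} for sequential rectifiable spaces of countable
$\cs^*$-character. For topological groups the theorem is due to Banakh and
Zdomskyy \cite{BZ}. As in \cite{BR}, all spaces are regular (and $T_1$).

A space $X$ is {\em rectifiable} if it has a point $e$ and a homeomorphism $h$
of $X\times X$ onto itself which preserves the first coordinate and satisfies
$h(x,e)=(x,x)$ for all $x\in X$. The model example is a topological group with
$h(x,y)=(x,xy)$.

A {\em $\cs^*$-network} at a point $x\in X$ is a family $\N$ of subsets of $X$
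with the following property: whenever $x_n\to x$ and $O$ is a neighborhood of
$x$, some $N\in\N$ with $x\in N\subset O$ contains $x_n$ for infinitely many
$n$. We say that the space $X$
\begin{itemize}
\item has {\em countable $\cs^*$-character} if it has a countable
$\cs^*$-network at every point;
\item is {\em sequential} if all its sequentially closed subsets are closed;
\item is an {\em $sk_\w$-space} (equivalently, a submetrizable $k_\w$-space)
if it is covered by countably many compact metrizable sets in such a way that
any set having closed intersection with each of them is closed.
\end{itemize}

Our goal is the following result, which is Theorem~1.1 of \cite{BR}. It is the
combination of Theorem~\ref{t:nonmetr} and Proposition~\ref{p:sum} below.

\begin{theorem}[Banakh--Repov\v s]\label{main}
Let $X$ be a sequential rectifiable space of countable $\cs^*$-character. If
$X$ is not metrizable, then it has a clopen rectifiable $sk_\w$-subspace $H$,
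and $X$ can be partitioned into open sets, each homeomorphic to a clopen
subspace of $H$.
\end{theorem}

The only earlier proof that we know is the one in \cite{BR}. Its hardest part
is \cite[Key Lemma~5.1]{BR}, which consists of two recursions along sequence
trees, keeping track of arbitrarily long non-associative products in the
iterated sets $F_{n+1}=F_n^{-1}F_n$. That lemma produces a closed
Fr\'echet--Urysohn fan in $X$ and, together with Chaber's theorem on
$G_\delta$-diagonals, shows that countably compact subsets of $X$ are
metrizable. The partition is then built by transfinite induction on the
Lindel\"of number, as it also is in the later paper \cite{LZZ}.

We replace the tree arguments by one observation (Key Lemma~\ref{l:key}): if a
sequence $(z_i)$ converges, to any point whatever, then all quotients
$z_i^{-1}z_j$ with large $i,j$ lie in a single small member of the network at
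$e$. Since this statement does not mention the limit, it serves to rule out
convergence at all points at once, and the required fan can be written down
directly. It also shows that sequentially compact sets are totally bounded with
respect to members of the network, and hence metrizable. For the partition we
use chain components. Apart from elementary facts, the proof quotes only two
textbook metrization theorems.

The general plan is still that of \cite{BZ} and \cite{BR}. In particular,
Section~\ref{s:nonmetr} keeps Banakh's idea \cite{Ban98} of multiplying two
fans, the selection rule from \cite[Lemma~4.2]{BR} in a simplified form, and
the way $H$ is generated in \cite[Theorem~7.1]{BR}. Treating members of a
network as entourages is in the spirit of Banakh's netbases \cite{Ban16}. Other
borrowed arguments are credited where they occur.

In \cite[Problem~1.3]{BR} it is asked whether the topological sum in
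Theorem~\ref{main} can be turned into a product, as it can for groups. The
answer is affirmative. This corollary is not used in the rest of the paper.

\begin{corollary}\label{c:product}
A non-metrizable sequential rectifiable space $X$ of countable
$\cs^*$-character is homeomorphic to the product of an $sk_\w$-space and a
discrete space.
\end{corollary}

\begin{proof}
Take $H$ and a partition $\{U_\alpha\}_{\alpha\in\kappa}$ into non-empty sets
as in Theorem~\ref{main}, and give cardinals the discrete topology. If $\kappa$
is countable, then $X$ is itself an $sk_\w$-space. So let $\kappa$ be
uncountable and put $Y=H\times\kappa$. Clearly $X$ embeds in $Y$ as a clopen
set.

To get an embedding in the other direction, fix a countable network
$\mathcal P$ of $H$. Say that $P\in\mathcal P$ {\em fits} $\alpha$ if
$P\subset f(U_\alpha)$ for some homeomorphism $f$ of $X$. Let $I\subset\kappa$
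be uncountable. Since $X$ is homogeneous, for any $x\in H$ and $\alpha\in I$
some $P\ni x$ fits $\alpha$. Hence the sets $P$ that fit infinitely many
$\alpha\in I$ cover $H$. Assigning distinct indices to these sets, we cover $H$
by countably many clopen sets $f_n(U_{\alpha_n})$ with distinct
$\alpha_n\in I$. After making this cover disjoint, the maps $f_n^{-1}$ give a
clopen embedding of $H$ into $\bigcup_{\alpha\in I}U_\alpha$. As $\kappa$
splits into $\kappa$ uncountable sets, $Y$ embeds in $X$ as a clopen set.

We finish with Pe\l czy\'nski's decomposition trick. Write $X\cong Y\oplus A$
and $Y\cong X\oplus B$. Since $Y\cong Y\oplus Y\cong Y\times\w$, we get
$$X\cong Y\oplus Y\oplus A\cong Y\oplus X\cong
\big((X\oplus B)\times\w\big)\oplus X\cong(X\oplus B)\times\w\cong Y.$$
\end{proof}

The paper is organized as follows. Section~\ref{s:tools} lists the classical
facts that we use. In Section~\ref{s:rect} we introduce the two operations of a
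rectifiable space and construct the partition. The Key Lemma is proved in
Section~\ref{s:key} and applied to metrizability in Section~\ref{s:metr}. The
subspace $H$ is constructed in Section~\ref{s:nonmetr}.

\section{Some classical tools}\label{s:tools}

``Almost all'' means ``all but finitely many''. A {\em network} of a space is a
family of subsets such that each open set is a union of some of them. A space
is {\em sequentially compact} if every sequence in it has a convergent
subsequence. This property passes to finite products and continuous images.

A sequentially compact space with a countable network is countably compact and
Lindel\"of, hence compact. A compact space with a countable network is
metrizable \cite[3.1.19 and 4.2.8]{En}. Thus we have:

\begin{lemma}\label{l:network}
A sequentially compact space with a countable network is compact and
metrizable.
\end{lemma}

We also need Moore's metrization theorem \cite[5.4.2]{En}.

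\begin{theorem}[Moore]\label{t:moore}
A space $X$ is metrizable if it has open covers $\U_n$, $n\in\w$, with the
following property: for each $x\in X$ and each neighborhood $O$ of $x$ there
are $n\in\w$ and a neighborhood $W$ of $x$ such that all members of $\U_n$
meeting $W$ lie in $O$.
\end{theorem}

\section{Rectifiable spaces and their partitions}\label{s:rect}

Let $X$ be a rectifiable space, with $e$ and $h$ as in the definition. As usual
(see \cite{Gul}), the formulas
$$h(x,y)=(x,xy)\quad\mbox{and}\quad h^{-1}(x,y)=(x,x^{-1}y)$$
define two continuous binary operations on $X$. The symbol $x^{-1}$ has no
meaning on its own, and no associativity is assumed. The operations satisfy
$$xe=x,\qquad x^{-1}x=e,\qquad x(x^{-1}y)=y=x^{-1}(xy).$$
So each shift $y\mapsto xy$ is a homeomorphism of $X$ taking $e$ to $x$. For
sets $A,B\subset X$ we define $AB$ and $A^{-1}B$ elementwise. By continuity,
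every neighborhood of $e$ contains a set $VV$, and every neighborhood of a
point $x$ contains a set $((xV)V)V\supset(xV)V$, where $V$ is a neighborhood of
$e$.

Given $A\subset X$, we call points $x,y\in X$ {\em $A$-close} if
$x^{-1}y\in A$ and $y^{-1}x\in A$, that is, if
$$y\in xA\quad\mbox{and}\quad x\in yA.$$
This relation is symmetric. If $A$ is an open neighborhood of $e$, then the
points $A$-close to $x$ form an open neighborhood of $x$.

The next proposition is a variant of \cite[Theorem~3.4]{BR} and
\cite[Theorem~2.9]{LZZ}. We prove it by the classical chain argument for
uniformly locally compact spaces (see \cite[Chapter~6]{Kel}).

\begin{proposition}\label{p:sum}
If $H$ is a clopen $\sigma$-compact neighborhood of $e$ in a rectifiable space
$X$, then $X$ can be partitioned into open sets, each homeomorphic to a clopen
subspace of $H$.
\end{proposition}

\begin{proof}
Call two points equivalent if they are joined by a finite chain in which
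consecutive points are $H$-close. The equivalence classes are open and
therefore clopen, so it suffices to partition the class $C$ of a point $x$.
This class is a closed subset of the $\sigma$-compact set
$xH\cup(xH)H\cup((xH)H)H\cup\cdots$. Hence it is covered by countably many
shifts $x_nH$, $n\in\w$. The clopen sets
$U_n=(C\cap x_nH)\setminus\bigcup_{i<n}x_iH$ partition $C$, and $U_n$ is
homeomorphic to the clopen subset $x_n^{-1}U_n$ of $H$.
\end{proof}

\section{The Key Lemma}\label{s:key}

{\em From now on, $X$ is a rectifiable space of countable $\cs^*$-character.}
Fix a $\cs^*$-network $\N=\{N_l\}_{l\in\w}$ at $e$. By regularity we may
replace its members by their closures. Enlarging $\N$, we may also assume that
$N_0=\{e\}$ and that $\N$ is closed under finite unions and finite
intersections. For a neighborhood $V$ of $e$ and $k\in\w$ put
$$V[k]=\bigcup\{N_l:l\le k,\ N_l\subset V\}.$$
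Then $V[k]\in\N$ and $V[0]\subset V[1]\subset\dots\subset V$.

\begin{keylemma}\label{l:key}
For every convergent sequence $(z_i)_{i\in\w}$ in $X$ and every neighborhood
$V$ of $e$ there is $k\in\w$ such that $z_i$ and $z_j$ are $V[k]$-close for all
$i,j\ge k$.
\end{keylemma}

\begin{proof}
Otherwise for each $k$ there are $i_k,j_k\ge k$ with
$u_k=z_{i_k}^{-1}z_{j_k}\notin V[k]$. If $z=\lim z_i$, then
$u_k\to z^{-1}z=e$. So some $N_l\subset V$ contains $u_k$ for infinitely many
$k$. This is impossible, because $N_l\subset V[k]$ for all $k\ge l$.
\end{proof}

\section{Metrizability criteria}\label{s:metr}

The first criterion does not require $X$ to be sequential, and it covers both
Theorems~6.2 and 6.3 of \cite{BR}. We imitate the usual proof that a
sequentially compact metric space is totally bounded.

\begin{theorem}\label{t:compact}
Every sequentially compact subspace $K\subset X$ is compact and metrizable.
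\end{theorem}

\begin{proof}
By an {\em $N$-net} we mean a finite set $F\subset K$ such that each point of
$K$ is $N$-close to a point of $F$. For every neighborhood $V$ of $e$ there is
a $V[j]$-net for some $j$. Indeed, otherwise we can choose points $z_j\in K$,
$j\in\w$, so that $z_j$ is not $V[j]$-close to any $z_i$ with $i<j$. By Key
Lemma~\ref{l:key}, such a sequence has no convergent subsequence.

For each $N\in\N$ that admits an $N$-net, fix one such net $F_N$. The countably
many sets $K\cap cN$ with $c\in F_N$ form a network of $K$. Indeed, given
$x\in K$ and a neighborhood $O$ of $x$ in $X$, take a neighborhood $V$ of $e$
with $(xV)V\subset O$ and a set $N=V[j]$ that admits a net. If $c\in F_N$ is
$N$-close to $x$, then $x\in cN\subset(xN)N\subset O$. It remains to apply
Lemma~\ref{l:network}.
\end{proof}

We call a set $B\subset X$ a {\em barrier} if it contains almost all terms of
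every sequence converging to $e$. The first half of the next proof adapts the
standard argument for Nyikos' theorem \cite{Ny} on weakly first-countable
groups (compare \cite[\S4]{LS}). The second half is Gul'ko's metrization
theorem \cite{Gul}; for completeness we derive it from Moore's theorem (compare
\cite{Ban16}).

\begin{lemma}\label{l:barrier}
Let $X$ be sequential. If there are barriers $B_n$, $n\in\w$, such that every
neighborhood of $e$ contains one of them, then $X$ is metrizable.
\end{lemma}

\begin{proof}
Taking finite intersections, we may assume that the sets $B_n$ decrease. Let
$B$ be any barrier and let $L$ be the set of all limits of sequences lying in
$X\setminus B$. Then $e\in X\setminus L\subset B$. Suppose that $x_n\in L$ and
$x_n\to x$. The set $x_nB_n$ contains almost all terms of any sequence
converging to $x_n$, so $x_nb_n\notin B$ for some $b_n\in B_n$. Since
$b_n\to e$, we have $x_nb_n\to x$, and $x\in L$. Thus $L$ is closed and $B$ is
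a neighborhood of $e$.

Consequently, the interiors $V_n$ of the sets $B_n$ form a base at $e$. Let
$U_n(x)$ be the open set of points $V_n$-close to $x$. If $U_n(y)$ meets
$U_n(x)$, then $U_n(y)\subset((xV_n)V_n)V_n$. So Theorem~\ref{t:moore} applies
to the covers $\U_n=\{U_n(y):y\in X\}$.
\end{proof}

\begin{theorem}\label{t:fan}
If $X$ is sequential and not metrizable, then there are sequences
$(y_{n,m})_{m\in\w}$, $n\in\w$, each converging to $e$, such that no sequence
$(y_{n_i,m_i})_{i\in\w}$ with $n_i\to\infty$ converges in $X$.
\end{theorem}

\begin{proof}
There are only countably many sets $NN$ with $N\in\N$. By
Lemma~\ref{l:barrier}, some neighborhood $U$ of $e$ contains no barrier of this
form. Take a neighborhood $V$ of $e$ with $VV\subset U$. For every $n$ the set
$V[n]V[n]$ is not a barrier, so its complement contains a sequence
$(y_{n,m})_{m\in\w}$ converging to $e$. Since $\N$ is a $\cs^*$-network, we may
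pass to subsequences and assume that all points $y_{n,m}$ lie in
$\bigcup_{k}V[k]$.

Suppose that $z_i=y_{n_i,m_i}$ converges and $n_i\to\infty$. Key
Lemma~\ref{l:key} gives $k$ such that $z_j\in z_kV[k]$ for all $j\ge k$. For
large $j$ the set $V[n_j]$ contains both $z_k$ and $V[k]$. Then
$y_{n_j,m_j}=z_j\in V[n_j]V[n_j]$, contrary to the choice of this point.
\end{proof}

\section{The structure of non-metrizable sequential rectifiable
spaces}\label{s:nonmetr}

{\em In this section we assume in addition that $X$ is sequential and not
metrizable.} The following two lemmas, which take the place of
\cite[\S4]{BR}, provide enough compact members of $\N$ to generate $H$.

\begin{lemma}\label{l:perturb}
Suppose that a sequence $(x_m)_{m\in\w}$ has no subsequence converging in $X$,
and that $y_p\to e$. Then there are numbers $p_m\ge m$ such that the sequence
$z_m=x_my_{p_m}$ has no convergent subsequence either.
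\end{lemma}

\begin{proof}
We choose $p_m$ recursively. The finitely many sets $z_iN_l$ with $i,l<m$ are
closed, and $x_my_p\to x_m$ as $p\to\infty$. So we can take $p_m\ge m$ so large
that
\begin{equation}\label{eq:choice}
z_m\in z_iN_l\ \Longrightarrow\ x_m\in z_iN_l\qquad\mbox{for all }i,l<m.
\end{equation}

Suppose that a subsequence of $(z_m)$ converges to a point $a$. A convergent
sequence with terms in $D=\{x_m:m\in\w\}\setminus\{a\}$ takes only finitely
many values, so $D$ is sequentially closed and hence closed. Take a
neighborhood $V$ of $e$ with $(aV)V\cap D=\emptyset$. Applying Key
Lemma~\ref{l:key} to the subsequence, we find $i$ and $k$ such that
$z_i\in aV$ and $z_m\in z_iV[k]$ for infinitely many $m$. For each such
$m>\max\{i,k\}$, condition \eqref{eq:choice} gives
$x_m\in z_iV[k]\subset(aV)V$, and so $x_m=a$. Thus $(x_m)$ has a constant
subsequence, a contradiction.
\end{proof}

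\begin{lemma}\label{l:small}
Let $A_0\supset A_1\supset\cdots$ be closed subsets of $X$ such that every
neighborhood of $e$ contains one of them. Then some $A_n$ is sequentially
compact.
\end{lemma}

\begin{proof}
Otherwise each $A_n$ contains a sequence $(x_{n,m})_{m\in\w}$ with no
subsequence converging in $X$. Take the points $y_{n,m}$ from
Theorem~\ref{t:fan}. By Lemma~\ref{l:perturb}, there are numbers $p(n,m)\ge m$
such that for each fixed $n$ the sequence
$$z_{n,m}=x_{n,m}\,y_{n,p(n,m)},\qquad m\in\w,$$
has no convergent subsequence. In particular, almost all its terms differ from
$e$. Put $Z=\{z_{n,m}:n,m\in\w\}\setminus\{e\}$. If $V$ is a neighborhood of
$e$ and $A_n\subset V$, then $z_{n,m}\in Z\cap VV$ for almost all $m$. Hence
$e\in\overline Z\setminus Z$.

Since $X$ is sequential, some sequence $(z_{n_i,m_i})_{i\in\w}$ in $Z$
converges to a point outside $Z$. No pair $(n_i,m_i)$ is repeated infinitely
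often, and no sequence $(z_{n,m})_{m\in\w}$ has a convergent subsequence, so
$n_i\to\infty$. Therefore the points $x_{n_i,m_i}\in A_{n_i}$ tend to $e$, and
the sequence $y_{n_i,p(n_i,m_i)}=x_{n_i,m_i}^{-1}z_{n_i,m_i}$ converges. This
contradicts Theorem~\ref{t:fan}.
\end{proof}

\begin{theorem}\label{t:nonmetr}
The point $e$ lies in a clopen rectifiable $sk_\w$-subspace $H$ of $X$.
\end{theorem}

\begin{proof}
Let $\K$ be the smallest family that contains all sequentially compact members
of $\N$ and contains $AB$ and $A^{-1}B$ whenever it contains $A$ and $B$. This
family is countable. Its members are sequentially compact, hence compact and
metrizable by Theorem~\ref{t:compact}. The set $H=\bigcup\K$ contains $e$ and
is closed under both operations. So $h$ maps $H\times H$ onto itself, and $H$
is rectifiable.

\begin{claim}\label{cl}
If $z_i\to z$ in $X$, then there is $K\in\K$ such that almost all $z_i$ are
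$K$-close to $z$.
\end{claim}

\begin{proof}
Let $\A$ consist of all $N\in\N$ such that almost all $z_i$ are $N$-close to
$z$. By Key Lemma~\ref{l:key}, applied to the sequence $z,z_0,z,z_1,\dots$,
every neighborhood of $e$ contains a member of $\A$. Enumerate $\A$ and let
$A_n$ be the intersection of its first $n+1$ members; then $A_n\in\A$. By
Lemma~\ref{l:small}, some $A_n$ is sequentially compact and so belongs to $\K$.
\end{proof}

Let $z_i\to z$ and let $K$ be given by Claim~\ref{cl}. If $z\in H$, then
$z_i\in zK\subset H$ for almost all $i$. If all $z_i$ lie in $H$, then
$z\in z_iK\subset H$ for large $i$. Thus $X\setminus H$ and $H$ are
sequentially closed, and $H$ is clopen.

Finally, let $F\subset H$ have closed intersection with each member of $\K$,
and suppose that the points $z_i$ lie in $F$. Then $z\in H$, so $z\in L$ for
some $L\in\K$. The closed set $F\cap LK$ contains almost all $z_i$ and hence
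contains $z$. Thus $F$ is sequentially closed and therefore closed, which shows
that $H$ is an $sk_\w$-space.
\end{proof}

The set $H$ is $\sigma$-compact, so Proposition~\ref{p:sum} applies to it. This
completes the proof of Theorem~\ref{main}.

\end{document}
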